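\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\EE}{\mathbb E}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\fs}{f_{\mathrm{sym}}}

\title{The Irving--Leather Construction Has the Most Stable Matchings\\ among Symmetric Instances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Knuth asked how many stable matchings an instance with $n$ men and $n$ women can have. The best known growth rate, $\gamma=2.2801\ldots$, comes from a 1986 construction of Irving and Leather. Kawarabayashi, Wada, and Yoneda recently proved an upper bound of $2.999^n$ and conjectured $2.3^n$.

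We determine the optimal rate for \emph{symmetric} instances, those whose automorphism group is transitive on the men. For every power of two $n$, no symmetric instance has more stable matchings than the Irving--Leather instance. For every $n$, a symmetric instance has at most $\gamma^n/2$ stable matchings. Both statements follow from a bound in terms of the number of stable partners, which holds for every underlying group.

The proof combines a correlation inequality with a Kneser-type theorem on products of cyclic subgroups. The conjecture for arbitrary instances remains open.
\end{abstract}

\section{Introduction}

In the \emph{stable matching problem}, each of $n$ men and $n$ women strictly ranks everyone on the other side. A perfect matching is \emph{stable} unless some man and woman would both rather be together than with their assigned partners. Gale and Shapley~\cite{GS} showed that every instance has such a matching.

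\subsection{Research Background}

The stable matchings of an instance form a distributive lattice, which may be exponentially large. Its size governs the cost of listing all stable outcomes. Knuth~\cite{Knuth} asked for the largest possible size $f(n)$, and the question reappears among the open problems of Gusfield and Irving~\cite{GI}.

\subsection{Maximum Number of Stable Matchings}

\paragraph{Lower bounds.}
Let $n$ be a power of two, and number the men, the women, and the ranks from $0$ to $n-1$. In the instance of Irving and Leather~\cite{IL}, man $x$ gives rank $t$ to woman $x\oplus t$, and she gives him rank $n-1-t$. Here $\oplus$ is bitwise exclusive or. Every pair occurs in some stable matching, and the number $g(n)$ of stable matchings satisfies~\cite{IL,GI}
\begin{equation}\label{eq:IL}
 g(1)=1,\qquad g(2)=2,\qquad g(2n)=3g(n)^2-2g(n/2)^4 .
\end{equation}
The sequence begins $1,2,10,268,195472$, and $g(n)^{1/n}$ tends to $\gamma=2.2801\ldots$. Benjamin, Converse, and Krieger~\cite{BCK} and Thurber~\cite{Thurber} gave constructions for other $n$. No larger growth rate is known.

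\paragraph{Upper bounds.}
The first exponential bound is due to Karlin, Oveis Gharan, and Weber~\cite{KOW}. Palmer and P\'alv\"olgyi~\cite{PP} introduced an entropy argument and stated the base $3.55$, which is recomputed as about $4.01$ in~\cite{KWY}. Entropy arguments also give the base $3.3248$ of Xu~\cite{Xu} and the base $2.999$ of Kawarabayashi, Wada, and Yoneda~\cite{KWY}. The last paper conjectures that $f(n)<2.3^n$.

\paragraph{Symmetric instances.}
An \emph{automorphism} is a permutation of the men together with a permutation of the women that preserves all preferences. We call an instance \emph{symmetric} if its automorphisms act transitively on the men, and we write $\fs(n)$ for the maximum number of stable matchings of such an instance. The Irving--Leather instance is symmetric. More generally, any group of order $n$ and any two orderings of its elements define a symmetric instance, by translating one man's list and one woman's list.

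Ishida~\cite{Ishida} studies these instances and proves lower bounds on their number of stable matchings. His Problem~4 asks how large this number can be over all groups and orderings, when the women's ranks reverse the men's.

\subsection{Our Contributions}

Extend $g$ to all real arguments at least $1$ by geometric interpolation:
\[
 g\bigl((1+\alpha)2^j\bigr)=g(2^j)^{1-\alpha}\,g(2^{j+1})^{\alpha}
 \qquad(0\le\alpha\le1).
\]
A woman is a \emph{stable partner} of a man if some stable matching pairs them. In a symmetric instance, all men have the same number of stable partners.

\begin{theorem}\label{thm:main}
A symmetric instance with $n$ men, each having $d$ stable partners, has at most $g(d)^{n/d}$ stable matchings. This bound is attained whenever $d$ is a power of two that divides $n$.
\end{theorem}

\begin{corollary}\label{cor:exact}
If $n$ is a power of two, then $\fs(n)=g(n)$.
\end{corollary}

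\begin{corollary}\label{cor:rate}
For every $n\ge1$, we have $\fs(n)\le g(n)\le\gamma^n/2<2.2802^n$. Moreover, $\limsup_n\fs(n)^{1/n}=\gamma$.
\end{corollary}

Thus the conjecture of~\cite{KWY} holds for symmetric instances, with the best possible base. We also answer Ishida's question exactly at every power of two. To our knowledge, the Irving--Leather instances had not been shown to be optimal in any class of this kind.

We do not prove the conjecture for arbitrary instances, and we do not improve the upper bound on $f(n)$ itself. Our result shows that a construction with a larger growth rate cannot be symmetric.

\subsection{Technical Overview}

\paragraph{Windows and cones (Section~\ref{sec:prelim}).}
In a symmetric instance, the rotations fall into layers, and each layer is a permutation of the men. We count the configurations in which all men stay within a given \emph{window} of positions on their lists. If one man reaches the last position of the window, then a set of men, his \emph{cone}, must leave the first position. This is a layered version of the cones and supports of~\cite{KWY}.

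\paragraph{A correlation inequality (Section~\ref{sec:fkg}).}
We relate the count for a window to the counts for its three trimmed subwindows. The relation looks like inclusion--exclusion in an instance with only as many men as the cone has. It keeps the negative term of~\eqref{eq:IL}, which an exact result requires. Kahn's bound for antichains in graded posets~\cite{Kahn} has a similar form, with degrees between consecutive levels in place of cone sizes.

\paragraph{Growth of cones (Section~\ref{sec:growth}).}
A window of length $\ell$ has a cone of size at least $\ell$, as in~\cite{KWY}. We prove that if the cone grows at all when one position is added, then its new size is at least $2\ell$. This is tight for the Irving--Leather instance, whose cones grow rarely but then double. It is also tight for dihedral groups, where cones can grow by two at every step.

\paragraph{The induction (Section~\ref{sec:bound}).}
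We cover a window by its maximal subwindows with smaller cones. The induction bounds both the count for a window and the amount lost by trimming it. Both bounds follow the recurrence~\eqref{eq:IL} exactly at powers of two.

\section{Preliminaries}\label{sec:prelim}

Fix a symmetric instance with a set $M$ of $n$ men, each having $d$ stable partners. Let $\Omega$ be its set of stable matchings, viewed as bijections from men to women. Logarithms are natural.

\subsection{Layers and Height Functions}

Number each man's stable partners $0,\dots,d-1$ from best to worst. For $\mu\in\Omega$, let $h_\mu(m)$ be the number of $\mu(m)$. By the lattice theorem~\cite{Knuth,GI}, the family $\{h_\mu:\mu\in\Omega\}$ is closed under pointwise maximum and minimum.

\begin{lemma}\label{lem:layers}
For $0\le t<d$, there is a stable matching $\mu_t$ with $h_{\mu_t}\equiv t$.
\end{lemma}
\begin{proof}
We use the generalized medians of Teo and Sethuraman~\cite{TS}. For $1\le c\le|\Omega|$, the function
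\[
 m\longmapsto\min_{B\subseteq\Omega,\ |B|=c}\ \max_{\mu\in B}h_\mu(m)
\]
comes from a stable matching. Its value at $m$ is the $c$th smallest entry of the multiset $\{h_\mu(m):\mu\in\Omega\}$. By symmetry, this multiset is the same for all men, and it contains $t$.
\end{proof}

For $1\le t<d$, define the permutation $\pi_t=\mu_{t-1}^{-1}\mu_t$ of $M$. Let $\Gamma$ be the group generated by these permutations. Automorphisms preserve each $\mu_t$, so their actions on $M$ commute with $\Gamma$. Hence an element of $\Gamma$ that fixes one man fixes all men. In other words, $\Gamma$ acts freely.

\begin{definition}[Height function]
A \emph{height function} is a map $h:M\to\{0,\dots,d-1\}$ such that $\{m:h(m)\ge t\}$ is invariant under $\pi_t$ for every $1\le t<d$.
\end{definition}

Height functions are closed under pointwise maximum and minimum, and automorphisms permute them. The next lemma is a form of the usual rotation representation; compare also the coset lemma of~\cite{Ishida}.

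\begin{lemma}\label{lem:height}
For every $\mu\in\Omega$, the map $h_\mu$ is a height function.
\end{lemma}
\begin{proof}
Let $A=\{m:h_\mu(m)\ge t\}$. The function $\min(\max(h_\mu,t-1),t)$ comes from a stable matching, which agrees with $\mu_t$ on $A$ and with $\mu_{t-1}$ elsewhere. That matching is a bijection, so $\mu_t(A)=\mu_{t-1}(A)$.
\end{proof}

\subsection{Windows and Cones}

\begin{definition}[Window and cone]
A \emph{window} is an integer interval $J=[i,j]\subseteq[0,d-1]$ with $i\le j$. Its \emph{length} is $|J|=j-i+1$. Its \emph{cone} is the product set
\[
 S[i,j]=\langle\pi_{i+1}\rangle\langle\pi_{i+2}\rangle\cdots\langle\pi_j\rangle\subseteq\Gamma,
\]
with $S[i,i]=\{1\}$. We put $s(J)=|S(J)|$. We write $\Lambda(J)$ for the $n$th root of the number of height functions with all values in $J$. For the empty interval, $s(\emptyset)=\Lambda(\emptyset)=0$.
\end{definition}

The quantities $S$, $s$, and $\Lambda$ are monotone under inclusion of windows. Lemma~\ref{lem:height} gives
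\begin{equation}\label{eq:omega}
 |\Omega|\le\Lambda[0,d-1]^n .
\end{equation}

\begin{lemma}\label{lem:cone}
Let $J=[i,j]$ with $i<j$.
\begin{enumerate}
\item[(i)] $s(J)\ge|J|$.
\item[(ii)] If $h$ is a height function and $h(m)\ge j$, then $h(\sigma m)>i$ for every $\sigma\in S(J)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The elements $\pi_{i+1}\cdots\pi_t=\mu_i^{-1}\mu_t$, for $t\in J$, are distinct and lie in $S(J)$. This proves (i). For (ii), write $\sigma=\sigma_{i+1}\cdots\sigma_j$ with $\sigma_t\in\langle\pi_t\rangle$. Downward induction on $t$ gives $h(\sigma_t\cdots\sigma_jm)\ge t$.
\end{proof}

\subsection{Two Classical Tools}

\begin{theorem}[FKG inequality~\cite{FKG}]\label{thm:FKG}
Let $\nu$ be a positive probability measure on a finite distributive lattice, with $\nu(a\vee b)\nu(a\wedge b)\ge\nu(a)\nu(b)$ for all $a,b$. Then an increasing function and a decreasing function have nonpositive covariance.
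\end{theorem}

The \emph{boundary} of a vertex set $X$ in a graph consists of the vertices outside $X$ with a neighbor in $X$. Call $X$ \emph{proper} if it is nonempty and some vertex lies in neither $X$ nor its boundary. Among the proper sets with the smallest boundary size, those of the smallest cardinality are called \emph{atoms}.

\begin{theorem}[Mader, Watkins; see {\cite[Section~3.4]{GR}}]\label{thm:atoms}
Distinct atoms of a finite connected graph are disjoint.
\end{theorem}

\section{The Four-Window Inequality}\label{sec:fkg}

\begin{lemma}[Four-window inequality]\label{lem:four}
If $i<j$ and $0<\theta\le s[i,j]$, then
\[
 \Lambda[i,j]^\theta-\Lambda[i+1,j]^\theta-\Lambda[i,j-1]^\theta+\Lambda[i+1,j-1]^\theta\le0 .
\]
\end{lemma}
\begin{proof}
Consider the lattice of height functions with values in $[i,j]$. Put $X(h)=|h^{-1}(i)|$ and $Y(h)=|h^{-1}(j)|$, and define
\[
 Z(x,y)=\sum_h x^{X(h)}y^{Y(h)} .
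\]
For $x,y>0$, choose $h$ with probability $x^{X(h)}y^{Y(h)}/Z(x,y)$. This measure satisfies the condition of Theorem~\ref{thm:FKG} with equality.

For men $m,m'$, the indicator of $h(m)=j$ is increasing and the indicator of $h(m')=i$ is decreasing. Their covariance is therefore nonpositive. By symmetry, their expectations are $\EE Y/n$ and $\EE X/n$.

Since $\Gamma$ acts freely, $S[i,j]m$ consists of exactly $s[i,j]$ men. For each such man $m'$, the two events are disjoint by Lemma~\ref{lem:cone}(ii), so the covariance equals $-\EE X\,\EE Y/n^2$. Summing over all pairs gives
\[
 \Cov(X,Y)\le-\frac{s[i,j]}{n}\,\EE X\,\EE Y .
\]
With $\eta=\theta/n$, it follows that
\[
 xy\,\frac{\partial^2 Z^\eta}{\partial x\,\partial y}
 =\eta Z^\eta\bigl(\Cov(X,Y)+\eta\,\EE X\,\EE Y\bigr)\le0 .
\]
Integrate the mixed derivative over $[\varepsilon,1]^2$ and let $\varepsilon\to0$. We obtain
\[
 Z(1,1)^\eta-Z(0,1)^\eta-Z(1,0)^\eta+Z(0,0)^\eta\le0,
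\]
which is the claim.
\end{proof}

\section{Growth of Cones}\label{sec:growth}

In this section, we show that a cone that has just grown is large. The statement resembles Kneser's addition theorem, but our group need not be abelian. We use atoms, in the spirit of Hamidoune's isoperimetric method~\cite{Ham}.

\subsection{Two Subgroups}

The following lemma is essentially the fact that edge-transitive graphs have optimal restricted edge-connectivity~\cite{XX}, stated for a coset graph. We include a proof.

\begin{lemma}\label{lem:two}
Let $H,K$ be subgroups of a finite group, and let $Y$ be a subset with $YH=Y$ and $YKH\ne YK$. Then
\[
 |YK|-|Y|\ge|H|+|K|-2|H\cap K| .
\]
\end{lemma}
\begin{proof}
The hypotheses imply that neither subgroup contains the other. Let $G=\langle H,K\rangle$ and $N=H\cap K$. Split $Y$ along the left cosets of $G$. Some part still satisfies the hypotheses, and the other parts contribute nonnegatively to $|YK|-|Y|$. After a left translation, we may thus assume that $Y\subseteq G$.

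Consider the Cayley graph on $G$ in which $x$ is adjacent to $xc$ for $c\in(H\cup K)\setminus\{1\}$. The set $Y$ is proper, with boundary $YK\setminus Y$. It therefore suffices to bound the boundary of an atom from below.

Left translations are graph automorphisms, so some atom $A$ contains $1$. For $x\in A$, the atom $xA$ meets $A$, and hence equals $A$ by Theorem~\ref{thm:atoms}. Thus $A$ is a subgroup, and $A\ne G$. The set $AH\cap AK$ contains $A$ and has the same closed neighborhood $AH\cup AK$. Minimality of the boundary gives $AH\cap AK=A$. In particular, $N\subseteq A$, and the boundary of $A$ has size $|AH|+|AK|-2|A|$.

Let $a,b,a',b'$ be the indices of $N$ in $H$, $K$, $A\cap H$, $A\cap K$, respectively. Then $|AH|=|A|a/a'$ and $|AK|=|A|b/b'$. Also $|A|\ge|(A\cap H)(A\cap K)|=a'b'|N|$. The boundary size divided by $|N|$ is therefore at least
\[
 b'(a-a')+a'(b-b')=a+b-2+(b'-1)(a-a'-1)+(a'-1)(b-b'-1).
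\]
If $a'<a$ and $b'<b$, both final products are nonnegative. If $a'=a$, then $K\not\subseteq A$, so $b\ge2b'$. Since $a\ge2$, the two products then sum to at least $-(b'-1)+(b'-1)=0$. The case $b'=b$ is symmetric. Hence the boundary has size at least $(a+b-2)|N|$, as required.
\end{proof}

\subsection{Products of Cyclic Subgroups}

Let $\sigma_1,\sigma_2,\dots$ be elements of a finite group. For $t\ge0$, put
\begin{align*}
 x_t&=\sigma_1\cdots\sigma_t, & P_t&=\{x_0,\dots,x_t\},\\
 S_t&=\langle\sigma_1\rangle\cdots\langle\sigma_t\rangle, & H_t&=\{x:S_tx=S_t\}.
\end{align*}
Here $x_0=1$ and $S_0=\{1\}$. The set $H_t$ is a subgroup. It is contained in $S_t$, and it contains $\sigma_t$ when $t\ge1$.

\begin{lemma}\label{lem:kneser}
For every $t\ge0$, we have $|S_t|+|H_t|\ge2\,|P_t\cup x_tH_t|$.
\end{lemma}
\begin{proof}
We use induction on $t$. If $\sigma_1,\dots,\sigma_t$ all lie in $H_t$, then $S_t=H_t=P_t\cup x_tH_t$, and equality holds.

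Otherwise, let $v$ be the largest index at most $t$ with $\sigma_v\notin H_t$. Then $v<t$. Write $H=H_v$ and $K=H_t$. Since $\sigma_{v+1},\dots,\sigma_t\in K$, we have
\[
 S_t\subseteq S_vK\subseteq S_tK=S_t .
\]
Moreover, $S_tH\ne S_t$, because $\sigma_v\in H\setminus K$. Lemma~\ref{lem:two} with $Y=S_v$ gives
\[
 |S_t|\ge|S_v|+|H|+|K|-2|H\cap K| .
\]
The elements $x_v,\dots,x_t$ all lie in $x_vK=x_tK$. Hence $P_t\cup x_tK\subseteq(P_v\cup x_vH)\cup x_v(K\setminus H)$. By the induction hypothesis for $v$,
\[
 2\,|P_t\cup x_tK|\le|S_v|+|H|+2|K|-2|H\cap K|\le|S_t|+|K| .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:jump}
If $S_{t+1}\ne S_t$, then $|S_{t+1}|\ge2|P_t|$.
\end{lemma}
\begin{proof}
Let $H=H_t$ and $K=\langle\sigma_{t+1}\rangle$. By Lemma~\ref{lem:kneser}, it suffices to show that $|S_{t+1}|-|S_t|\ge|H|$. If $S_{t+1}H=S_{t+1}$, then $S_{t+1}\setminus S_t$ is a nonempty union of cosets of $H$. Otherwise, Lemma~\ref{lem:two} applies with $Y=S_t$. It gives the same bound, because $K\not\subseteq H$ implies $|K|\ge2|H\cap K|$.
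\end{proof}

\begin{corollary}[Growth of cones]\label{cor:growth}
Let $J'$ be a window obtained by adding one position to a window $J$, at either end. If $s(J')>s(J)$, then $s(J')\ge2|J|$.
\end{corollary}
\begin{proof}
Let $J=[i,j]$. For $J'=[i,j+1]$, apply Lemma~\ref{lem:jump} to $\pi_{i+1},\dots,\pi_{j+1}$, whose partial products $\mu_i^{-1}\mu_t$ are distinct. For $J'=[i-1,j]$, apply it to $\pi_j^{-1},\dots,\pi_i^{-1}$. The partial products $\mu_j^{-1}\mu_t$ are again distinct, and the product sets are the inverses of the cones.
\end{proof}

\section{The \texorpdfstring{$g(d)^{n/d}$}{g(d)\string^(n/d)} Bound}\label{sec:bound}

\subsection{The Irving--Leather Benchmark}

Put $k(2^j)=g(2^{j+1})-g(2^j)^2$, and extend $k$ to $[1,\infty)$ by geometric interpolation, as we did for $g$. For real $1\le q\le p$, define
\[
 \psi(p)=g(p)^{1/p},\qquad \kappa(p)=\frac{k(p)}{p},\qquad
 \kappa_q(p)=\frac pq\,\psi(q)^{2p-2q}\,\kappa(q).
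\]
We will bound $\Lambda$ by $\psi$, and the increase of $\Lambda^{2p}$ per position by $\kappa(p)$. The quantity $\kappa_q(p)$ transfers such an increase from exponent $2q$ to exponent $2p$. Indeed, if $0\le b\le a\le\psi(q)$, the mean value theorem gives
\begin{equation}\label{eq:raise}
 a^{2q}-b^{2q}\le D\,\kappa(q)\quad\Longrightarrow\quad a^{2p}-b^{2p}\le D\,\kappa_q(p).
\end{equation}
The following properties are proved in Appendix~\ref{app}.

\begin{lemma}[Benchmark inequalities]\label{lem:bench}\
\begin{enumerate}
\item[(i)] The function $\psi$ increases to $\gamma$, and $g(p)\le\gamma^p/2$ for all $p\ge1$.
\item[(ii)] If $v$, $w$, and $2p$ are integers with $1\le v\le w\le p$, then
\[
 \kappa_v(p)\le\kappa_w(p)\le\kappa(p),\qquad
 \psi(w)^{2p}+(p-w)\kappa_w(p)\le g(p)^2 .
\]
\item[(iii)] Let $\ell\ge2$ be an integer. Suppose that $p=\ell/2$, or that $p$ is an integer with $\ell/2\le p<\ell$. Then $T=g(p)^2+(\ell-p)\kappa(p)$ satisfies
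\[
 T\le\psi(\ell)^{2p},\qquad T^{\ell/p}-g(p)^{2\ell/p}\le(\ell-p)\kappa(\ell).
\]
\end{enumerate}
\end{lemma}

\subsection{Induction over Windows}

\begin{definition}[Critical segment]
Let $J=[i,j]$. A proper suffix $[i',j]$ is \emph{critical} if $s[i'-1,j]>s[i',j]$. A proper prefix $[i,j']$ is \emph{critical} if $s[i,j'+1]>s[i,j']$. Either is called a \emph{critical segment} of $J$. In particular, the empty interval is a critical segment.
\end{definition}

\begin{proposition}\label{prop:ind}
Every window $J$ of length $\ell$ satisfies the following.
\begin{enumerate}
\item[(a)] $\Lambda(J)\le\psi(\ell)$.
\item[(b)] For every critical segment $J'$ of $J$,
\[
 \Lambda(J)^{2\ell}-\Lambda(J')^{2\ell}\le(\ell-|J'|)\,\kappa(\ell).
\]
\end{enumerate}
\end{proposition}
\begin{proof}
We use induction on $\ell$. For $\ell=1$, both claims follow from $\Lambda(J)=\psi(1)=\kappa(1)=1$. Let $J=[i,j]$ have length $\ell\ge2$.

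\medskip\noindent\textbf{Step 1: Light subwindows.}
Call a subwindow $B\subseteq J$ \emph{light} if $s(B)<s(J)$. Single positions are light by Lemma~\ref{lem:cone}(i). List the maximal light subwindows from left to right as $B_c=[i_c,j_c]$, for $1\le c\le N$. They cover $J$, so
\[
 i=i_1<\dots<i_N,\qquad j_1<\dots<j_N=j,\qquad i_{c+1}\le j_c+1 .
\]
For $c<N$, a subwindow $[x,y]$ with $x<i_{c+1}$ and $y>j_c$ lies in none of them. Hence
\begin{equation}\label{eq:heavy}
 s[x,y]=s(J)\qquad(i\le x<i_{c+1},\ \ j_c<y\le j).
\end{equation}
Set $w=\max_c|B_c|$ and $p=\max(w,\ell/2)$. Each $B_c$ can be extended by one position within $J$, and its cone then has size $s(J)$. Corollary~\ref{cor:growth} gives $2w\le s(J)$. Together with Lemma~\ref{lem:cone}(i), this yields
\[
 2p\le s(J),\qquad p<\ell\le2p .
\]
Either $p$ is an integer or $p=\ell/2$, so Lemma~\ref{lem:bench}(iii) applies to $p$ and $\ell$.

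\medskip\noindent\textbf{Step 2: The overlaps are critical.}
For $c<N$, let $V_c=B_c\cap B_{c+1}=[i_{c+1},j_c]$. We claim that $V_c$ is a critical suffix of $B_c$. Otherwise, $V_c$ is nonempty and $S[i_{c+1}-1,j_c]=S[i_{c+1},j_c]$. Multiplying on the right by $\langle\pi_{j_c+1}\rangle$ gives
\[
 S[i_{c+1}-1,j_c+1]=S[i_{c+1},j_c+1].
\]
The left side has size $s(J)$ by~\eqref{eq:heavy}. The right side is contained in $S(B_{c+1})$, a contradiction. Symmetrically, $V_c$ is a critical prefix of $B_{c+1}$.

The induction hypothesis, \eqref{eq:raise}, and Lemma~\ref{lem:bench}(ii) now give
\begin{equation}\label{eq:inc}
 \begin{aligned}
 \Lambda(B_c)^{2p}-\Lambda(V_c)^{2p}&\le(i_{c+1}-i_c)\,\kappa_w(p),\\
 \Lambda(B_{c+1})^{2p}-\Lambda(V_c)^{2p}&\le(j_{c+1}-j_c)\,\kappa_w(p).
 \end{aligned}
\end{equation}

\medskip\noindent\textbf{Step 3: Telescoping.}
Lemma~\ref{lem:four} applies with $\theta=2p$ to every window in~\eqref{eq:heavy}. Fix $1\le b\le N$. For $c<b$, sum that inequality over $i_c\le x<i_{c+1}$ and $j_c<y\le j$ to obtain
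\[
 \Lambda[i_c,j]^{2p}-\Lambda[i_{c+1},j]^{2p}\le\Lambda(B_c)^{2p}-\Lambda(V_c)^{2p}.
\]
For $b\le c<N$, sum it over $i_b\le x<i_{c+1}$ and $j_c<y\le j_{c+1}$ to obtain
\[
 \Lambda[i_b,j_{c+1}]^{2p}-\Lambda[i_b,j_c]^{2p}\le\Lambda(B_{c+1})^{2p}-\Lambda(V_c)^{2p}.
\]
Adding all these inequalities and using~\eqref{eq:inc}, we find that
\begin{equation}\label{eq:tele}
 \Lambda(J)^{2p}-\Lambda(B_b)^{2p}\le(\ell-|B_b|)\,\kappa_w(p)\qquad(1\le b\le N).
\end{equation}

\medskip\noindent\textbf{Step 4: Proof of (a).}
Choose $b$ with $|B_b|=w$. By~\eqref{eq:tele}, the induction hypothesis, and Lemma~\ref{lem:bench}(ii),
\begin{equation}\label{eq:T}
 \Lambda(J)^{2p}\le\psi(w)^{2p}+(\ell-w)\kappa_w(p)\le g(p)^2+(\ell-p)\kappa(p)=T .
\end{equation}
Lemma~\ref{lem:bench}(iii) gives $T\le\psi(\ell)^{2p}$, which proves (a).

\medskip\noindent\textbf{Step 5: Proof of (b).}
We treat suffixes; prefixes are handled in the same way, with $B_1$ in place of $B_N$. We have $\Lambda(B_N)^{2p}\le\psi(p)^{2p}=g(p)^2$ and $\Lambda(J)^{2p}\le T$. The slope of a chord of the convex function $x\mapsto x^{\ell/p}$ increases with both endpoints. Therefore
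\begin{align*}
 \Lambda(J)^{2\ell}-\Lambda(B_N)^{2\ell}
 &\le\bigl(\Lambda(J)^{2p}-\Lambda(B_N)^{2p}\bigr)\,
   \frac{T^{\ell/p}-g(p)^{2\ell/p}}{(\ell-p)\kappa(p)}\\
 &\le(\ell-|B_N|)\,\kappa(\ell),
\end{align*}
where we used~\eqref{eq:tele}, the bound $\kappa_w(p)\le\kappa(p)$, and Lemma~\ref{lem:bench}(iii). This proves (b) for $J'=B_N$.

Any other critical suffix $J'$ of $J$ has $s(J')<s(J)$, so it is a critical suffix of $B_N$. The induction hypothesis, \eqref{eq:raise}, and Lemma~\ref{lem:bench}(ii) give
\[
 \Lambda(B_N)^{2\ell}-\Lambda(J')^{2\ell}\le(|B_N|-|J'|)\,\kappa(\ell).
\]
Adding the last two bounds completes the induction.
\end{proof}

\subsection{The Main Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By~\eqref{eq:omega} and Proposition~\ref{prop:ind}(a), we have $|\Omega|\le\psi(d)^n=g(d)^{n/d}$.

Now let $d=2^j$ divide $n$. Take $n/d$ copies of the Irving--Leather instance of size $d$, and index each side by $\mathbb Z_2^j\times\mathbb Z_{n/d}$. Everyone ranks their own copy first and the other participants afterwards, in a translation-invariant order. This instance is symmetric.

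If a matching pairs someone outside their copy, then that copy has both a man and a woman matched outside it, and these two block the matching. The stable matchings are therefore exactly the unions of stable matchings of the copies. There are $g(d)^{n/d}$ of them, and every man has $d$ stable partners.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:exact} and~\ref{cor:rate}]
Since $d\le n$, Lemma~\ref{lem:bench}(i) gives $\psi(d)^n\le\psi(n)^n=g(n)\le\gamma^n/2$. When $n$ is a power of two, the Irving--Leather instance attains $g(n)$.
\end{proof}

\section{Conclusion}

Among symmetric instances, the Irving--Leather construction is optimal at every power of two, and its growth rate cannot be exceeded.

Symmetry enters the proof in three places. It arranges the rotations in layers, it equalizes the marginals in Lemma~\ref{lem:four}, and it makes cones into product sets in a group. Extending the argument to all instances would require replacements for all three. The form of our bound suggests the following statement. It would give $f(n)=g(n)$ for all powers of two and would imply the conjecture of~\cite{KWY}.

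\begin{conjecture}
If each man $m$ in an arbitrary instance has $d_m$ stable partners, then the instance has at most $\prod_m g(d_m)^{1/d_m}$ stable matchings.
\end{conjecture}

\appendix

\section{Inequalities for the Benchmark}\label{app}

We prove Lemma~\ref{lem:bench}. Write $g_j=g(2^j)$ and $u_j=g_{j+1}/g_j^2$. By~\eqref{eq:IL}, we have $u_{j+1}=3-2/u_j^2$. This map is increasing and fixes $1+\sqrt3$, so
\[
 u_0=2<u_1=2.5<u_2=2.68<u_3=2.7215\ldots<\dots<1+\sqrt3 .
\]
The function $z(p)=k(p)/g(p)^2$ geometrically interpolates the values $u_j-1$. It is therefore increasing, with values in $[1,\sqrt3]$. The definition of $g$ also gives
\begin{equation}\label{eq:psi}
 \log\psi(p)=\log\psi(2^j)+\Bigl(\frac1{2^j}-\frac1p\Bigr)\log u_j
 \qquad(2^j\le p\le2^{j+1}).
\end{equation}

\begin{lemma}\label{lem:double}
The function $\log k$ is concave. For every $p\ge1$,
\[
 g(2p)\ge g(p)^2+k(p),\qquad k(2p)\ge2k(p)\bigl(2g(p)^2+k(p)\bigr).
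\]
\end{lemma}
\begin{proof}
By~\eqref{eq:IL}, both inequalities are equalities at powers of two. Between consecutive powers of two, the left sides are log-affine and the right sides are log-convex. This proves the inequalities.

On $[2^j,2^{j+1}]$, the slope of $\log k$ is $2^{-j}\log\bigl(2(g_{j+1}+g_j^2)\bigr)$. The next slope is no larger exactly when $u_{j+1}+1\le2(1+1/u_j)^2$. This simplifies to $u_j^2\le2u_j+2$, which holds because $2\le u_j\le1+\sqrt3$.
\end{proof}

In the next two lemmas, $1\le p<q\le2p$. We write $r=q/p$ and $t=r-1$, and abbreviate $g(p),k(p),z(p)$ as $g,k,z$.

\begin{lemma}\label{lem:A}
If $p$ is an integer or $q=2p$, then $g^2+tk\le\psi(q)^{2p}$.
\end{lemma}
\begin{proof}
The case $q=2p$ is part of Lemma~\ref{lem:double}. Let $p=(1+\alpha)2^j$ be an integer, with $0\le\alpha<1$. Put $\tau=2-2p/q$, so that $t=\tau/(2-\tau)$. We must show that
\[
 \log\bigl(2+(z-1)\tau\bigr)-\log(2-\tau)\le2p\log\frac{\psi(q)}{\psi(p)}
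 \qquad(0\le\tau\le1).
\]
The left side is convex in $\tau$, since $1\le z\le2$. By~\eqref{eq:psi}, the right side equals $\tau\log u_j$ on $[0,1-\alpha]$ and is affine on $[1-\alpha,1]$. The inequality holds at $\tau=0$ and $\tau=1$. It remains to check $\tau=1-\alpha$ when $\alpha>0$, in which case $j\ge1$.

At this point, the AM--GM inequality gives $1+z\le u_j+(1-\tau)(u_{j+1}-u_j)$. It thus suffices to prove
\begin{equation}\label{eq:taylor}
 (2-\tau)u_j^{\tau}-2(1-\tau)-\tau u_j\ge\tau(1-\tau)(u_{j+1}-u_j).
\end{equation}
With $\beta=\log u_j$, expand
\[
 (2-\tau)e^{\beta\tau}=2+(2\beta-1)\tau-\sum_{m\ge2}c_m\tau^m,
 \qquad c_m=\frac{\beta^{m-1}(m-2\beta)}{m!}.
\]
Setting $\tau=1$ in this identity shows that $\sum_m c_m=1+2\beta-u_j$. The left side of~\eqref{eq:taylor} is therefore $\sum_m c_m(\tau-\tau^m)$. Since $c_m>0$ for $m\ge3$, it is at least $\tau(1-\tau)(1+2\beta-u_j)$. Finally, $1+2\beta\ge1+2\log2.5>2.8>u_{j+1}$.
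\end{proof}

\begin{lemma}\label{lem:B}\
\begin{enumerate}
\item[(i)] If $p$ is an integer and $q\ge p+\frac12$, then $r^2g^{2t}k\le k(q)$.
\item[(ii)] If $p$ and $q$ are integers, or if $q=2p$, then $\frac rt\bigl((g^2+tk)^r-g^{2r}\bigr)\le k(q)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:double},
\begin{equation}\label{eq:k}
 k(q)\ge k(p)^{1-t}k(2p)^t\ge g^{2t}k\,(4+2z)^t .
\end{equation}
Let $F(t)=(1+t)^{2/t}=e^{2\varphi(t)}$, where $\varphi(t)=\int_0^1(1+tx)^{-1}\,dx$. The function $F$ decreases from $F(0)=e^2$. The Cauchy--Schwarz inequality gives $(\varphi')^2\le\varphi\varphi''/2\le\varphi''/2$. Hence $(1/F)''=(4(\varphi')^2-2\varphi'')/F\le0$, so $1/F$ is concave.

For (i), it suffices by~\eqref{eq:k} to show that $F(t)\le4+2z$ for $t\ge1/(2p)$. For $p=1$, this follows from $F(1/2)<6$. For $2\le p\le7$, it follows from $F(1/14)<7$ and $z\ge1.5$. For $p\ge8$, it follows from $e^2<7.4$ and $z\ge1.72$.

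For (ii), concavity of $x\mapsto(1+x)^t$ gives
\[
 \frac rt\bigl((g^2+tk)^r-g^{2r}\bigr)
 =r^2g^{2t}k\cdot\frac1{zt}\int_0^{zt}(1+x)^t\,dx
 \le r^2g^{2t}k\Bigl(1+\frac{zt}2\Bigr)^t .
\]
By~\eqref{eq:k}, it suffices to prove
\begin{equation}\label{eq:F}
 \frac{2+zt}{4(2+z)}\le\frac1{F(t)} .
\end{equation}
Equality holds at $t=1$, which settles $q=2p$. In the remaining cases, $p\ge2$ is an integer and $t\ge1/p$. The left side of~\eqref{eq:F} is affine in $t$ and nonincreasing in $z$, and the right side is concave. We therefore need only check one point $t_0\le1/p$, using a lower bound on $z$:
\[
\begin{array}{c|cc|cc}
 p & z\ge & t_0 & \text{left side} & 1/F(t_0)\\ \hline
 2 & 1.5 & 1/2 & <0.1965 & (2/3)^4>0.1975\\
 3 & 1.58 & 1/3 & <0.1765 & (3/4)^6>0.1779\\
 4,5,6,7 & 1.68 & 1/7 & <0.1522 & (7/8)^{14}>0.1542\\
 \ge8 & 1.72 & 0 & <0.1345 & e^{-2}>0.1353
\end{array}
\]
This proves~\eqref{eq:F} in all cases.
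\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bench}]
(i) By~\eqref{eq:psi}, the function $\psi$ increases to $\gamma=\prod_{j\ge0}u_j^{1/2^{j+1}}=2.2801\ldots$. The derivative of $\log\psi$ is at least $(\log2)/p^2$ wherever it exists. Hence $\log\gamma-\log\psi(p)\ge(\log2)/p$.

(ii) Let $x<p$ be a positive integer, and put $y=\min(x+1,p)$. Lemma~\ref{lem:B}(i), applied to the pair $(x,y)$, states that $\kappa_x(y)\le\kappa(y)$. Consequently,
\[
 \kappa_x(p)=\frac py\,\psi(x)^{2p-2y}\kappa_x(y)\le\kappa_y(p).
\]
Since $\kappa_p(p)=\kappa(p)$, iteration proves the first claim.

Lemma~\ref{lem:A} gives $\psi(x)^{2x}+(y-x)\kappa(x)\le\psi(y)^{2x}$. Raise this to the power $p/x$ and apply Bernoulli's inequality to get
\[
 \psi(x)^{2p}+(y-x)\kappa_x(p)\le\psi(y)^{2p}.
\]
Summing over the integers $x$ with $w\le x<p$, and using $\kappa_w(p)\le\kappa_x(p)$, proves the second claim.

(iii) Take $q=\ell$. Then $T=g^2+tk$ and $t/r=(\ell-p)/\ell$, so the two claims are Lemma~\ref{lem:A} and Lemma~\ref{lem:B}(ii).
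\end{proof}

\end{document}
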